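# Exact Bounds on Fractional Flow and the Bulk Flow Regimes of 2D and 3D Porous Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the periodic network model of two-phase bulk flow whose regimes Knudsen, Aker and Hansen classified by simulation. The results hold in any dimension $d\ge2$ and need no assumption of ergodicity. We derive an exact expression for the difference between the fractional flow $F$ and the saturation $S$. For equal viscosities, and bubble merging that conserves the centre of mass, it gives $|F-S|=O(1/\mathrm{Ca})$ for every initial configuration. The constant is computed from single-phase flow, and the order is optimal. On random lattices $F-S$ tends to zero uniformly in the system size. At small capillary number, stable steady states of large systems fill the whole $(S,F)$ square apart from two margins of width $O(\mathrm{Ca}^{1/2})$. This holds for any bounded disorder and any viscosity ratio. The exponent $1/2$ is exact if merging conserves the centre of mass and supplies no energy. Under the same conditions we bound the sum of the relative permeabilities in terms of $F-S$.

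## 1. Introduction

Steady two-phase flow in porous media has been approached through experiments (Avraam and Payatakes, 1995; Tallakstad et al., 2009), network simulations (Knudsen et al., 2002; Sinha et al., 2021), solvable models of single tubes and tube bundles (Sinha et al., 2013; Roy et al., 2019a) and statistical mechanics (Hansen and Sinha, 2026). A basic question is how far the saturation $S$ and the capillary number Ca determine the fractional flow $F$.

Knudsen et al. (2002) studied this question by closing the network of Aker et al. (1998) into a torus. They found three regimes for equal viscosities in two dimensions. The curve $F(S)$ is near the diagonal at large Ca, S-shaped at intermediate Ca, and history dependent at small Ca. They described the last result as tentative, and inferred size independence by comparing lattices of $20\times40$ and $40\times80$ nodes.

Later simulations have covered unequal viscosities (Gjennestad et al., 2020), the onset of two-phase flow (Knudsen and Hansen, 2006) and a glassy phase at small Ca (Sinha et al., 2026). Erpelding et al. (2013) observed no history dependence when both fluids flow. Roy et al. (2019b) argued that the nonlinear regime shrinks as the system grows. The closest analytical study is that of Savani et al. (2017), who relate $F$ to an average of the tube saturations within an ensemble description. Sinha et al. (2021) found numerically that, even without capillary forces, $F=S$ holds for some merging rules and fails for another. We know of no proof of any of the three regimes for an interconnected network.

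In this paper we derive the two outer regimes from the equations of motion, by bounding the set of all pairs $(S,F)$ that any initial configuration can produce. At large Ca this set collapses onto the diagonal, see Equations (14) and (16). At small Ca it fills almost the whole unit square, see Equations (21) and (24). Both statements survive the limit of infinite size. No simulations are used.

Sections 2 to 4 set out the geometry, the flow equations and the motion of the menisci, together with the estimates that follow directly from them. Section 5 contains the results and their proofs, and Section 6 discusses their scope.

## 2. The Porous Medium and the Fluid Interfaces

The medium is a finite connected network on a torus, with length $L$ in the flow direction and cross-sectional area $\Sigma$. Tube $e$ runs from node $e^-$ to node $e^+$. It has length $l_e$, radius $r_e$, volume $V_e=\pi r_e^2l_e$ and geometrical resistance $R_e=8l_e/\pi r_e^4$. Its signed extension along the flow direction is $h_e$. The nodes have no volume, and $V=\sum_eV_e$.

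Some results concern *lattice networks*. By this we mean the tilted square lattice, or the hypercubic lattice in $d\ge2$ with flow along an axis. There are $L\ge10$ unit cells in each direction, $n=L^d$ cells in all, and $\Sigma=L^{d-1}$. Radii and lengths may take any values between fixed positive bounds, and $h_e$ refers to the undistorted lattice. We write $c$, $C$ and $\kappa$ for positive constants that depend only on $d$, these bounds and the viscosity ratio. The values of $c$ and $C$ may change from line to line.

Let $s_e(x,t)$ be the nonwetting fraction at relative position $x\in[0,1]$ in a tube. It is 0 or 1 between menisci, but we also allow intermediate values, representing fine bubble trains. The tube saturation is $S_e=\int_0^1s_e\,dx$. The nonwetting saturation $S=\sum_eV_eS_e/V$ is conserved, and we put $S_*=\min(S,1-S)$.

A meniscus at $x$ carries the capillary pressure $\tau_e\psi(x)$, where

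$$\tau_e=\frac{4\gamma}{r_e},\qquad \psi(x)=\sin^2\frac{\pi(x-\beta)}{w}\quad\text{for }\beta\le x\le1-\beta, \tag{1}$$

and $\psi=0$ elsewhere. Here $\gamma$ is the interfacial tension, $w=1-2\beta$ and $0\le\beta\le0.1$. Knudsen et al. (2002) use $\beta=0.1$, and Sinha et al. (2021) use $\beta=0$. The signed sum over the menisci in a tube is

$$p^c_e=\tau_e\int_0^1s_e\,\psi'\,dx. \tag{2}$$

The function $\psi'$ has zero integral, its positive part has integral one, and $|\psi'|\le\pi/w<4$. For any number of menisci we therefore have

$$|p^c_e|\le\tau_e\min\{1,\,4S_e,\,4(1-S_e)\}. \tag{3}$$

## 3. Flow Equations and Boundary Conditions

The flux in a tube follows the Washburn equation,

$$\mu_eR_eq_e=\Delta p_e-p^c_e, \tag{4}$$

where $\mu_e$ is the volume-weighted viscosity. We let $\mu$ be the smaller of the two fluid viscosities and $M\mu$ the larger.

### 3.1. Periodic Boundary Conditions

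The pressure drop is $\Delta p_e=Gh_e+p_{e^-}-p_{e^+}$, where $p$ is periodic and $G$ is the applied gradient. We call a field on the tubes *balanced* if inflow equals outflow at every node. The flux $q$ is balanced, and $G(t)$ is adjusted to keep the total flux $Q=L^{-1}\sum_eh_eq_e$ constant. The capillary number is $\mathrm{Ca}=\mu Q/\gamma\Sigma$. For any balanced field $j$ the node pressures cancel in the sum

$$\sum_ej_e\,\Delta p_e=G\sum_eh_ej_e. \tag{5}$$

### 3.2. The Distance from Single-Phase Flow

Let $u_e$ and $G_0$ be the fluxes and the gradient for a single fluid of viscosity $\mu$ at the same $Q$. Unless stated otherwise, tubes are oriented so that $u_e\ge0$. With $\|j\|^2=\sum_eR_ej_e^2$, Equation (5) gives $\|u\|^2=G_0LQ/\mu=LQ^2/k\Sigma$, where $k$ is the permeability.

The difference $\tilde q=q-u$ is balanced and carries no total flux. Hence $\sum\tilde q_e\Delta p_e=0$ and $\sum R_e\tilde q_eu_e=0$. Multiplying Equation (4) by $\tilde q_e$ and summing, we get

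$$\sum_e\mu_eR_e\tilde q_e^2=-\sum_e\tilde q_e\left[p^c_e+(\mu_e-\bar\mu)R_eu_e\right]$$

for any constant $\bar\mu$. We take $\bar\mu=\mu(M+1)/2$ and use the Cauchy–Schwarz inequality:

$$\|\tilde q\|\le\frac{M-1}{2}\|u\|+\frac1\mu\Big(\sum_e\frac{(p^c_e)^2}{R_e}\Big)^{1/2}. \tag{6}$$

Now $\tau_e^2/R_e=2\gamma^2V_e/l_e^2$. By Equation (3) the last sum is at most $8\gamma^2VS_*/l^2$, where $l$ is the shortest tube length. At every instant, then,

$$\frac{\|\tilde q\|}{\|u\|}\le\frac{M-1}{2}+\frac{\mathrm{Ca}_*}{\mathrm{Ca}},\qquad \mathrm{Ca}_*=\frac{\sqrt{8\phi kS_*}}{l}, \tag{7}$$

where $\phi=V/\Sigma L$ is the porosity.

## 4. Motion of the Menisci

We work in continuous time. Implementations differ in their details, so we specify only the properties we need. The bounds apply to every evolution that has them.

### 4.1. Motion in the Tubes and Through the Nodes

The contents of a tube move rigidly, $V_e\partial_ts_e+q_e\partial_xs_e=0$. Each fluid is conserved at a node and is shared among the outgoing tubes in proportion to their fluxes. Thus all tubes fed by node $i$ receive the same nonwetting fraction $z_i(t)\in[0,1]$. When nothing passes the node, $z_i$ may take any value in this interval. Proportional sharing is the rule of both Knudsen et al. (2002) and Sinha et al. (2021).

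### 4.2. Merging of Bubbles

A merging event is any instantaneous rearrangement inside one tube that preserves $S_e$. There are finitely many events in a finite time, and tubes with at most two menisci are left alone. An event may change the first moment and the capillary energy,

$$m_e=V_e\int_0^1x\,s_e\,dx,\qquad \mathcal E=\sum_eV_e\tau_e\int_0^1s_e\,\psi\,dx.$$

Between events, integration by parts gives

$$\dot m_e=q_eS_e-q_es_e(1,t),\qquad \dot{\mathcal E}=\sum_eq_ep^c_e. \tag{8}$$

Let $D_e$ be the mean rate at which merging increases $m_e$, and let $W$ be the mean rate at which it lowers $\mathcal E$. We call the merging *drift-free* if all $D_e=0$, and *passive* if $W\ge0$. Merging two bubbles about their centre of mass, as in the `merge_cm` rule of Sinha et al. (2021), is drift-free. An evolution without merging has both properties.

### 4.3. Time Averages

By $\langle\cdot\rangle$ we mean the limit of the average over $[0,t]$ along a sequence $t\to\infty$. All the quantities involved are bounded, so every evolution has a sequence along which their averages converge. We call any such limit a *steady state*. We define

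$$a_e=\langle|\tilde q_e|\rangle,\qquad \varepsilon=\langle\|\tilde q\|^2\rangle^{1/2}/\|u\|.$$

Then $\|a\|\le\varepsilon\|u\|$, and $\varepsilon$ obeys the bound (7).

The mean nonwetting flux $N_e$ is the same at both ends of a tube, and it is balanced. The fractional flow is $F=\sum_eh_eN_e/LQ$. Since $m_e$ is bounded, Equation (8) gives

$$N_e=\langle q_eS_e\rangle+D_e. \tag{9}$$

We introduce the centred variables $\hat N_e=N_e-\frac12\langle q_e\rangle$, $\zeta_i=\langle z_i\rangle-\frac12$ and $\sigma_e=\langle S_e\rangle-\frac12$. The field $\hat N$ is balanced, and

$$\hat N_e=u_e\zeta_{e^-}+\alpha_e=u_e\sigma_e+D_e+\alpha'_e,\qquad |\alpha_e|,\,|\alpha'_e|\le\tfrac12a_e. \tag{10}$$

The second form is Equation (9) with $\alpha'_e=\langle\tilde q_e(S_e-\frac12)\rangle$. In the first form, $\alpha_e$ is the average of

$$q_e\left(s_e(0,t)-\tfrac12\right)-u_e\left(z_{e^-}-\tfrac12\right).$$

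When $q_e>0$, the node rule makes this equal to $\tilde q_e(z_{e^-}-\frac12)$. When $q_e\le0$, its modulus is at most $\frac12(|q_e|+u_e)=\frac12|\tilde q_e|$. Equation (10) therefore holds also in tubes where the flow stops or reverses.

## 5. Steady States

We begin with two explicit steady states. We then treat large capillary numbers, the dependence on system size, small capillary numbers and the relative permeabilities.

### 5.1. Two Examples

We call a state *frozen* if each node is surrounded by a single fluid, and every tube either has no meniscus, or has one or two and carries no flux. We call it *stable* if $dp^c_e/dy_e>0$ in all tubes with menisci, where $y_e$ is the volume displaced along the tube.

To justify this name, shift all the menisci slightly and let the system evolve from $y=0$. Denote the frozen values by stars. Until a meniscus reaches a node, Equations (4) and (5) give

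$$\sum_e\mu_eR_e(q_e-q_e^*)^2=-\frac{dH}{dt},\qquad H=\sum_e\int_0^{y_e}(p^c_e-p^{c*}_e)\,dy,$$

where the sum in $H$ is over tubes with menisci. For small enough shifts, $H$ is positive on the boundary of a fixed small cube around $y=0$. Since $H\le0$ along the motion, the system stays in this cube. No meniscus reaches a node, $H$ is bounded, and $\langle(q_e-q_e^*)^2\rangle=0$. A whole neighbourhood of initial positions thus gives the same $F$, whatever the node and merging rules are.

Now take the tilted square lattice with identical tubes, $L$ even, $M=1$ and $S=\frac12$. In this example we let $\Sigma$ be the total area of the tubes in one row. A band of nonwetting fluid lying across the flow is translated rigidly, by symmetry, and gives $F=\frac12$.

For the second state, divide the tubes into zigzag lines along the flow, and fill the network with nonwetting fluid. Leave every fourth line open. In each remaining tube put a wetting bubble on $[x,x+\frac23]$. It holds the pressure $\tau[\psi(x)-\psi(x+\frac23)]$. As $x$ goes from $\frac16$ to $\frac13$, this rises with positive slope from 0 to $\tau\psi(\frac13)>0.6\tau$. Any uniform drop $\Delta p\le0.6\tau$ therefore gives a stable frozen state with $F=1$. Its capillary number is $(r/8l)\,\Delta p/\tau$. Hence both $F=\frac12$ and $F=1$ occur at $S=\frac12$ whenever

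$$\mathrm{Ca}\le0.075\,r/l. \tag{11}$$

### 5.2. Fractional Flow at Large Capillary Numbers

Consider any network in which all $u_e>0$, and let $T_e=V_e/u_e$ be the single-phase transit time. We define

$$\theta_e=\frac{V}{LQ}h_e-T_e+\chi_{e^+}-\chi_{e^-},$$

where the node function $\chi$ is chosen so that

$$\sum_{e:\,e^-=i}u_e\theta_e=0\quad\text{at every node }i. \tag{12}$$

This is a network form of the cell problem of tracer dispersion (Brenner, 1980). To see that it is solvable, note that since $u$ is balanced,

$$\sum_eu_e\chi_{e^-}(\chi_{e^+}-\chi_{e^-})=-\tfrac12\sum_eu_e(\chi_{e^+}-\chi_{e^-})^2. \tag{13}$$

The operator acting on $\chi$ in Equation (12) thus has only constants in its kernel. Its values sum to zero over the nodes, so its range consists of all vectors with zero sum. The remaining terms in Equation (12) sum to $V-V=0$. Hence $\theta$ exists and is unique.

We now show that *every steady state, at any capillary number and viscosity ratio, satisfies*

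$$\begin{aligned}F-S&=B+\frac1V\sum_e(\theta_e\alpha_e+T_e\alpha'_e),\\ |F-S-B|&\le K\varepsilon\le K\Big(\frac{M-1}{2}+\frac{\mathrm{Ca}_*}{\mathrm{Ca}}\Big),\end{aligned} \tag{14}$$

*where*

$$B=\frac1V\sum_eT_eD_e,\qquad K=\frac{\|u\|}{2V}\Big(\sum_e\frac{(|\theta_e|+T_e)^2}{R_e}\Big)^{1/2}.$$

We have $F-\frac12=\sum h_e\hat N_e/LQ$. The second form of Equation (10) gives $S-\frac12+B=V^{-1}\sum T_e(\hat N_e-\alpha'_e)$. As $\hat N$ is balanced, $\sum\hat N_e(\chi_{e^+}-\chi_{e^-})=0$. Therefore

$$F-S-B=\frac1V\sum_e(\theta_e\hat N_e+T_e\alpha'_e).$$

Insert the first form of Equation (10). The unknown node compositions $\zeta_i$ drop out by Equation (12), which leaves the identity in (14). The inequalities follow from Cauchy–Schwarz and Equation (7).

For equal viscosities and drift-free merging, all histories thus give $|F-S|\le K\,\mathrm{Ca}_*/\mathrm{Ca}$. The numbers $K$ and $\mathrm{Ca}_*$ are independent of $Q$. They are also unchanged if the network is repeated periodically, because $u$, $T$ and $\theta$ then repeat as well. The bound is therefore the same for every size of a periodic medium, although the fluids need not be distributed periodically.

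For $\gamma=0$ and $M=1$ we get $F=S+B$ exactly. This proves the equality $F=S$ that Sinha et al. (2021) observed for `merge_cm`, and it gives the error of any other rule. Symmetry between the fluids alone would only give $F(1-S)=1-F(S)$.

On the ordered lattice of Section 5.1 we have $\theta=0$ and $K=\frac12$. Using $|p^c_e|\le\tau$ in Equation (6), we find $|F-S|\le r/(4l\,\mathrm{Ca})$ for drift-free merging. With Equation (11), the largest Ca at which $|F-S|$ can reach $\frac12$ lies between $0.075\,r/l$ and $0.5\,r/l$.

*The order $1/\mathrm{Ca}$ in Equation (14) cannot be improved.* Take $M=1$ and a single junction joined to its periodic image by two routes. All tubes have volume $V_0$. Route I has two tubes, with $\tau_1\neq\tau_2$. Route II has four identical tubes, whose shape we adjust to set $\lambda=R_{\rm II}/(R_{\rm I}+R_{\rm II})$.

Let both routes carry bubble trains of period $2V_0$, with nonwetting bubbles of volume $V_0+\xi$ in route I and $V_0-\xi$ in route II. A bubble starts to enter each route at $t=0$. The displaced volumes obey $y_{\rm I}+y_{\rm II}=Qt$ and

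$$\dot y_{\rm I}=\lambda Q-\frac{p^c_{\rm I}-p^c_{\rm II}}{\mu(R_{\rm I}+R_{\rm II})}.$$

Put $t_0=2V_0/Q$, and require $y_{\rm I}(t_0)=V_0+\xi$ and $y_{\rm I}(2t_0)=2V_0$. Both routes then always deliver the same fluid to the junction. The motion is periodic, no merging occurs, $F=\frac12$ and $S=\frac12-\xi/6V_0$.

At $\gamma=0$ the two conditions read $2\lambda V_0=V_0+\xi$ and $4\lambda V_0=2V_0$, which is a nonsingular system for $(\lambda,\xi)$. Since $\psi$ is continuously differentiable, the implicit function theorem gives a solution for small $\gamma$. Along the unperturbed motion $p^c_{\rm II}=0$, while $p^c_{\rm I}=(\tau_1-\tau_2)\psi(t/t_0)$ in the first half period and has the opposite sign in the second. With $\int_0^1\psi\,dx=w/2$ we obtain $\lambda=\frac12+o(\gamma)$ and

$$F-S=\frac{w(\tau_2-\tau_1)}{12\,\mu R_{\rm I}Q}+o(\gamma). \tag{15}$$

This is of order $1/\mathrm{Ca}$, while $K$ and $\mathrm{Ca}_*$ have finite limits as $\gamma\to0$.

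### 5.3. Disorder and System Size

A large random network may contain almost stagnant tubes, and these make $K$ large. We therefore give a separate argument. Take a lattice network in which the pairs $(r_e,l_e)$ are independent and identically distributed. Assume that $g_e=1/R_e$ has a bounded probability density, and let the constants depend on this bound too.

*For $M=1$ and $\mathrm{Ca}\ge2$ there is a number $Z$, depending only on the network and on Ca, such that every drift-free steady state satisfies*

$$|F-S|\le Z,\qquad \mathbb E\,Z\le C(\ln\mathrm{Ca})^{-c}\quad\text{for all }L. \tag{16}$$

Here $\mathbb E$ is the disorder average. The proof has three parts. The single-phase flux averages out over cubes, slow tubes are rare, and the node composition varies slowly.

We scale the fluxes so that $u_e=g_e\Delta_e$, where $\Delta$ is the single-phase pressure drop at unit gradient. This field minimises $\sum g_e\Delta_e^2$. Since $h$ is balanced on our lattices, it also satisfies $\sum h_e\Delta_e=\sum h_e^2$. Hence

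$$cn\le LQ=\sum_eg_e\Delta_e^2\le Cn. \tag{17}$$

In the first two parts the tubes keep fixed lattice orientations. Let $v$ be the potential of a unit current entering at $f^-$ and leaving at $f^+$, and put $\Gamma_{ef}=v_{e^-}-v_{e^+}$. The maximum principle gives $c\le\Gamma_{ff}\le1/g_f$, and the dissipation is $\sum_eg_e\Gamma_{ef}^2=\Gamma_{ff}$. Changing $g_f$ to $g_f+\omega$ adds a current $\omega\Delta'_f$ between the ends of $f$. The new pressure drops are therefore

$$\Delta'_e=\Delta_e-\omega\,\Delta'_f\,\Gamma_{ef},\qquad \Delta'_f=\frac{\Delta_f}{1+\omega\Gamma_{ff}}. \tag{18}$$

The denominator lies between $c$ and $C$ for all allowed conductances.

*Averaging over cubes.* Sum $h_eu_e$ over the tubes of each cell. Let $X(y)$ be the average of these sums over a cube of $m^d$ cells placed at $y$, where $m\le L$. The mean of $X$ over $y$ is $\bar X=LQ/n\ge c$. We claim that

$$\operatorname{Var}X\le Cm^{-\kappa}\quad\text{for some }0<\kappa\le1. \tag{19}$$

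We use the hole-filling argument of Widman (1971), followed by a variance estimate of the kind used for random conductances by Gloria and Otto (2011).

Let $I(\rho)$ be the dissipation of $v$ outside the cube of half-side $\rho$ around $f$. Among functions with the same values on this cube, $v$ minimises that dissipation. Compare it with the function obtained by interpolating linearly, between distances $\rho$ and $2\rho$, from $v$ to its mean over this shell. The Poincaré inequality on the shell gives

$$I(\rho)\le C\,[I(\rho/2)-I(4\rho)]\quad\text{for }C\le\rho\le L/10.$$

Thus $I(4\rho)\le\frac{C}{1+C}I(\rho/2)$. Iteration gives $I(\rho)\le C\rho^{-2\kappa}$ for $1\le\rho\le L$.

By Equation (18), the change in $u_e$ is $\omega\Delta'_fJ_e$, where $J_e=\delta_{ef}-g_e\Gamma_{ef}$. Split $J$ at distance $\rho=\sqrt m$ from $f$. The near part has $\ell^1$ norm at most $C\rho^{d/2}$, and the far part has $\ell^2$ norm at most $C\rho^{-\kappa}$. The averaging kernel has $\ell^2$ norm $m^{-d/2}$ and $\ell^1$ norm 1. Young's convolution inequality then gives

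$$\sum_y[X'(y)-X(y)]^2\le C\Delta_f^2\,m^{-\kappa}.$$

The inequality of Efron and Stein (1981) states that a function $X$ of independent variables obeys $\operatorname{Var}X\le\frac12\sum_f\mathbb E(X'-X)^2$, where $X'$ has variable $f$ redrawn. Averaging this over $y$ and using Equation (17) proves (19).

*Slow tubes.* Let $f$ join nodes $i$ and $j$, with $f^-=i$, and let $e$ join $i$ to another node $i'$. The function $v_i-v$ is nonnegative, and it is harmonic away from $i$ and $j$. Its value at any such node is at least $c$ times its value at each neighbour. A path of at most four tubes leads from $i'$ to $j$ without passing $i$. Hence $|\Gamma_{ef}|\ge c\,\Gamma_{ff}\ge c$ for adjacent tubes.

Fix all conductances except $g_f$. Apply Equation (18) starting from the smallest allowed $g_f$, where $|\Delta_f|$ has its largest value $\Delta_{\max}$. Then $\Delta_e$ is monotone in $g_f$, with slope at least $c\Delta_{\max}$ in modulus. The density of $g_f$ is bounded, so

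$$\operatorname{Prob}\left(|\Delta_e|<\lambda|\Delta_f|\right)\le C\lambda\quad\text{for all }\lambda>0.$$

Take $\lambda=m^{-d-1}$. Except with probability $C/m$, all adjacent pairs in a given cube of side $m$ obey $|\Delta_e|\ge\lambda|\Delta_f|$. Except with probability $Cm^{-\kappa}$, Equation (19) gives $X\ge c$, so that some tube in the cube has $|\Delta_f|\ge c$. If $m>L$ we use the whole torus, where such a tube always exists. When both events occur, every tube in the cube has $|u_e|\ge c\lambda^{Cm}$.

For small $\delta$ and $m=\lceil\sqrt{\ln(1/\delta)}\rceil$, this lower bound exceeds $\delta$. The fraction $\Phi(\delta)$ of tubes with $|u_e|<\delta$ therefore obeys

$$\mathbb E\,\Phi(\delta)\le C\,[\ln(1/\delta)]^{-\kappa/2}. \tag{20}$$

In particular, almost every sample has no stagnant tube, so Equation (14) applies to it.

*The node composition.* We return to the orientation $u_e\ge0$. By Equation (7), $\varepsilon\le\varepsilon_0=C/\mathrm{Ca}$, and we may assume that $\varepsilon_0$ is small. Since $\hat N$ is balanced, $\sum\hat N_e(\zeta_{e^+}-\zeta_{e^-})=0$. Equations (10) and (13) turn this into

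$$\sum_eu_e(\zeta_{e^+}-\zeta_{e^-})^2=2\sum_e\alpha_e(\zeta_{e^+}-\zeta_{e^-})\le\sum_ea_e\le Cn\varepsilon_0.$$

Equation (10) also gives $u_e|\sigma_e-\zeta_{e^-}|\le a_e$. Put $\delta=\varepsilon_0^{1/2}$ and $\eta=\Phi(\delta)+\varepsilon_0^{1/4}$. Treating the tubes with $u_e<\delta$ separately, we obtain

$$\sum_e|\zeta_{e^+}-\zeta_{e^-}|\le Cn\eta,\qquad F-S=\sum_e\Big(\frac{h_eu_e}{LQ}-\frac{V_e}{V}\Big)\zeta_{e^-}+O(\eta).$$

Choose a reference node in each cell. Replace $\zeta_{e^-}$ by the average of $\zeta$ over the reference nodes in a cube of $m^d$ cells around $e$. Summing differences along paths shows that the mean modulus of the change is at most $Cm\eta$. The same holds for its mean square, since $|\zeta|\le\frac12$. By Cauchy–Schwarz and Equation (17), the sum changes by at most $C(m\eta)^{1/2}$.

We now move the cube average from $\zeta$ onto its coefficient. With $Y$ defined like $X$ but from $V_e$, this gives

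$$|F-S|\le Z:=C(m\eta)^{1/2}+\frac1n\sum_y\Big|\frac{X(y)}{\bar X}-\frac{Y(y)}{\bar Y}\Big|.$$

The last term has expectation at most $Cm^{-\kappa/2}$, by Equation (19) and $\operatorname{Var}Y\le Cm^{-d}$. It vanishes if $m=L$. Let $m$ be the smaller of $L$ and $\lceil[\ln(1/\varepsilon_0)]^{\kappa/4}\rceil$. Equation (20) then yields $\mathbb EZ\le C[\ln(1/\varepsilon_0)]^{-\kappa^2/8}$, which proves (16).

### 5.4. Fractional Flow at Small Capillary Numbers

Here the disorder, the viscosity ratio and the merging rule are arbitrary. *Consider a lattice network with $L^{-2(d-1)}\le\mathrm{Ca}\le c$, and any point $(S_0,F_0)$ with*

$$C\,\mathrm{Ca}^{1/2}\le S_0\le1-C\,\mathrm{Ca}^{1/2},\qquad 0\le F_0\le1. \tag{21}$$

*There is a stable frozen state with $|S-S_0|\le CL^{-d}$ and $|F-F_0|\le C\,\mathrm{Ca}^{-1/2}L^{1-d}$. The values $F_0=0$ and $F_0=1$ are attained exactly.*

Both errors vanish as $L\to\infty$ at fixed Ca. History dependence is therefore not a finite-size effect, and it occurs also when both fluids flow.

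We generalise the second example of Section 5.1. Straight channels will not do in a disordered network, since the pressures along neighbouring channels can drift apart without bound as $L$ grows. We prevent this by letting the channels meander.

Divide the lattice into columns of width $m$ along the flow, and divide each column into blocks of length between $m$ and $2m$. A block can be crossed, between nodes on the column axis, by a direct path with at most two tubes per unit length. It can also be crossed by a self-avoiding serpentine of at least $cm^2$ tubes inside the block. Let $R_*$ be twice the largest allowed $R_e$. The direct path has resistance at most $R_*$ times the block length. We fix the constant $m$ so large that the serpentine has at least this resistance.

Build a closed channel block by block. At distance $x$ along the column, take the direct path if the accumulated resistance $\varrho$ exceeds $R_*x$, and otherwise take the serpentine. Then $|\varrho-R_*x|\le C$ along the whole channel. In particular its total resistance is $\varrho_L=R_*L+O(1)$.

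Open such a channel in $\nu=\lceil\mathrm{Ca}^{1/2}L^{d-1}\rceil$ of the columns. There are enough columns when Ca is small. Fill each channel with one of the fluids. A channel whose fluid has viscosity $\mu'$ carries the flux $GL/\mu'\varrho_L$. Choosing $G$ to give the total flux $Q$, we find $G\le C\gamma\,\mathrm{Ca}^{1/2}$.

Assign either fluid to each of the remaining nodes. Set $p_i=G(x_i-L\varrho_i/\varrho_L)$ on the channels and $p_i=0$ elsewhere. This solves Equation (4) in the channels, and $|p_i|\le CG$. Then add $\frac12\min_e\tau_e$ to the pressure at every nonwetting node. It remains to block the tubes that do not belong to a channel. There are two cases.

If the ends of a tube hold different fluids, orient it from the nonwetting end. Then $\Delta p_e=\frac12\min\tau+O(G)$ lies in $(0,\tau_e)$. A single meniscus at the point $x\in(\beta,\frac12)$ with $\tau_e\psi(x)=\Delta p_e$ blocks the tube. It is stable because $\psi'(x)>0$.

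If the ends hold the same fluid, orient the tube so that $0\le\Delta p_e\le CG\le\tau_e/4$. Nothing is needed when $\Delta p_e=0$. Otherwise insert a bubble of the other fluid, with centre $x_0$ and length $b$. As long as it lies inside $(\beta,1-\beta)$, it holds the pressure

$$p^c_e=\pm\tau_e\sin\frac{\pi b}{w}\,\sin\frac{2\pi(x_0-\beta)}{w},$$

with the plus sign for a nonwetting bubble. Take $x_0=\beta+w/8$ for a nonwetting bubble and $x_0=\beta+5w/8$ for a wetting one. Choose $b$ from $\sin(\pi b/w)=\sqrt2\,\Delta p_e/\tau_e$. Then $b<w/8$, so the bubble fits. Moreover $p^c_e=\Delta p_e$, $dp^c_e/dx_0>0$, and $b\le\Delta p_e/\tau_e\le C\,\mathrm{Ca}^{1/2}$.

We now have a stable frozen state for every assignment of fluids to channels and nodes. First switch the channels from wetting to nonwetting, one at a time. This takes $F$ from 0 to 1 in steps of at most $C/\nu$. Stop at the value nearest $F_0$.

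Then switch the other nodes one at a time. This leaves $F$ unchanged and moves $S$ in steps of at most $CL^{-d}$. The channels touch a fraction of at most $C\,\mathrm{Ca}^{1/2}$ of the tubes, and the bubbles fill a volume fraction of at most the same order. Hence $S$ starts below $C\,\mathrm{Ca}^{1/2}$ and ends above $1-C\,\mathrm{Ca}^{1/2}$. This completes the proof.

### 5.5. Pressure and Relative Permeabilities

For $M=1$ the relative permeabilities are $k_{\rm r,nw}=FG_0/\langle G\rangle$ and $k_{\rm r,w}=(1-F)G_0/\langle G\rangle$. Taking $j=u$ in Equation (5) gives $(G-G_0)LQ=\sum u_ep^c_e$, so that $|G/G_0-1|\le\mathrm{Ca}_*/\mathrm{Ca}$. For drift-free merging, Equation (14) then shows that both relative permeabilities approach straight lines with error $O(1/\mathrm{Ca})$.

Taking $j=q$ instead, and using Equation (8), gives the energy balance for any $M$:

$$\langle G\rangle LQ=\Big\langle\sum_e\mu_eR_eq_e^2\Big\rangle+W. \tag{22}$$

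From now on let the merging be drift-free and passive. For $M=1$, the relation $\|q\|^2=\|u\|^2+\|\tilde q\|^2$ gives $\langle G\rangle/G_0\ge1+\varepsilon^2$. Combining this with Equation (14), *we have at every capillary number*

$$k_{\rm r,nw}+k_{\rm r,w}\le\Big[1+\frac{(F-S)^2}{K^2}\Big]^{-1}. \tag{23}$$

Knudsen et al. (2002) saw the curve leave the diagonal and the sum of the relative permeabilities fall below one as Ca was lowered. Under our assumptions the first effect forces the second.

The energy balance also shows that the margins in Equation (21) are necessary. Consider a lattice network with any $M$. Taking $j=h$ in Equation (5) and using Equation (3), we get

$$G\le C\left(\mu n^{-1/2}\|q\|+\gamma S_*\right).$$

Equation (22) gives $\mu^2\langle\|q\|^2\rangle\le n\gamma\,\mathrm{Ca}\,\langle G\rangle$. Together these imply $\langle G\rangle\le C\gamma(\mathrm{Ca}+S_*)$. By Equation (9) and Cauchy–Schwarz, $FLQ\le C\langle\|q\|^2\rangle^{1/2}(nS)^{1/2}$. Since $LQ=n\gamma\,\mathrm{Ca}/\mu$, *we obtain*

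$$F^2\le C\,\frac{S\,\langle G\rangle}{\gamma\,\mathrm{Ca}}\le C\Big(S+\frac{S^2}{\mathrm{Ca}}\Big). \tag{24}$$

The same holds with $1-F$ and $1-S$ in place of $F$ and $S$.

For small Ca, a fluid therefore needs a saturation of at least $c\,\mathrm{Ca}^{1/2}$ to carry half of the flow. By Section 5.4, a saturation of $C\,\mathrm{Ca}^{1/2}$ is enough to carry all of it. The exponent $1/2$ is thus exact in every dimension. At such saturations the same inequalities force $\langle G\rangle$ to be of order $\gamma\,\mathrm{Ca}^{1/2}$ whenever the minority fluid carries half of the flow. Tallakstad et al. (2009) obtained this exponent for the pressure from a scaling argument about channels between stagnant clusters. Our derivation applies only at these extreme saturations.

## 6. Concluding Remarks

We have turned two of the three regimes of Knudsen et al. (2002) into statements about all initial configurations, in any dimension and for arbitrarily large systems. In the viscous regime, with equal viscosities and drift-free merging, the influence of history on $F$ is at most of order $1/\mathrm{Ca}$. In the capillary regime the saturation puts no restriction at all on $F$, except within margins of order $\mathrm{Ca}^{1/2}$.

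The frozen states are stable, but they are specially prepared. They do not contradict the reproducibility found by Erpelding et al. (2013). They show that such reproducibility depends on the class of initial conditions used, and cannot follow from the flow equations alone.

The upper bounds depend on the rules of Section 4. They concern the limit of small time steps, and they do not cover the extra adjustment by which Knudsen et al. (2002) shift menisci between tubes near a node. For merging rules with drift, Equation (14) holds with the term $B$, which we have not estimated. The construction in Section 5.4 is independent of the node and merging rules.

Several questions remain. We have not derived the S-shaped curves of the intermediate regime, where Equations (23) and (24) give only constraints. The logarithmic rate in Equation (16) comes from our estimate of the number of slow tubes and is probably far from optimal. Finally, the bound (14) is informative only for $M$ near one, so the viscous limit at large viscosity contrast is still open.
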